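\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[pdfpagelabels]{hyperref}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[On zeros of linearly independent solutions]{On zeros of linearly independent solutions\\ of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zeros of two linearly independent solutions of $f''+Af=0$ are studied in the unit disc.
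The pairs of sequences which occur when $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure
are characterized by a discrete Muckenhoupt condition on the gaps between the points.
If $(1-|z|^2)^2|A(z)|$ is merely bounded, a characterization is obtained when one of the
sequences is uniformly separated. In both classes, a separated sequence is the zero-sequence
of the product of two linearly independent solutions if and only if it is interpolating for
the Bloch space.
\end{abstract}

\maketitle


\section{Introduction}

This paper concerns the joint zero distribution of two linearly independent solutions $f_1$ and $f_2$ of
\begin{equation} \label{eq:de}
f''+Af=0
\end{equation}
in the unit disc $\D$. Equivalently, it concerns the zeros and poles of the locally univalent
meromorphic function $w=f_1/f_2$, whose Schwarzian derivative is $S_w=2A$. Two conformally
invariant classes of analytic coefficients are considered. We write $A\in H^\infty_2$ if
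\begin{equation*}
\nm{A}_{H^\infty_2}=\sup_{z\in\D}\,(1-|z|^2)^2|A(z)|<\infty,
\end{equation*}
and $A\in F^2$ if $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure, where $m$ is the area measure.
By subharmonicity, $F^2\subset H^\infty_2$.

Much is known about one solution at a time. Its zeros are separated if $A\in H^\infty_2$ \cite{S:1955},
and the zero-sequences which occur for $A\in F^2$ are precisely the uniformly separated ones
\cite{G:2019,GN:2017}. The problem of prescribing the zeros of two solutions goes back to Bor\r{u}vka
and \v{S}eda; see \cite{HL:2005} for its history in the plane. Gr\"ohn \cite{G:2017} drew attention to
the lack of geometric information on the zeros of $f_1f_2$ in the disc, and found a lower bound for their
mutual distances when $A\in H^\infty_2$. A sufficient condition for their separation is given in
\cite[Corollary~4]{GR:2017}. As far as we know, no description of the possible pairs has been
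available in either class.

Our main result, Theorem~\ref{thm:main}, describes all pairs of zero-sequences for $A\in F^2$. The answer is a
Muckenhoupt condition on the distances from the zeros to their nearest neighbors. We then show that, in both
classes, the separated zero-sequences of $f_1f_2$ are exactly the separated interpolating sequences of the Bloch
space (Theorem~\ref{thm:sep}). This also identifies the zero-sequences of uniformly locally univalent analytic
functions. For $A\in H^\infty_2$ we describe all pairs in which one sequence is uniformly separated
(Theorem~\ref{thm:bloch}). The remaining pairs for $H^\infty_2$ are not characterized here;
Theorem~\ref{thm:rigid} shows that some of them are destroyed by moving a single point. The last section
contains consequences for the normality of $w$.


\section{Prescribed zeros of two solutions} \label{sec:main}

Sequences consist of distinct points, and they may be finite or empty. Let
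$\varphi_a(z)=(a-z)/(1-\overline{a}z)$, let $\varrho(z,a)=|\varphi_a(z)|$ be the pseudo-hyperbolic distance, and
write $U(a,r)=\{z\in\D:\varrho(z,a)<r\}$. The distance to the empty set is taken to be one. A sequence is
separated if the mutual distances of its points are bounded away from zero. The symbols $\lesssim$ and $\asymp$
denote one-sided and two-sided estimates up to multiplicative constants.

Arcs $I\subset\partial\D$ are half-open, and the length $|I|$ is normalized by $|\partial\D|=1$. An arc of length one
comes with a choice of initial point. The two halves of $I$ are $I_+$ and $I_-$, and
\begin{equation*}
Q_I=\big\{r\xi : \xi\in I,\ 0<1-r\le |I|\big\},\qquad T_I=\big\{z\in Q_I: 1-|z|>|I|/2\big\}.
\end{equation*}

Let $\Lambda_1,\Lambda_2\subset\D$ be disjoint sequences and $\Lambda=\Lambda_1\cup\Lambda_2$. We call
$(\Lambda_1,\Lambda_2)$ a \emph{zero pair} for a class of coefficients if, for some $A$ in this class,
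\eqref{eq:de} has linearly independent solutions $f_1$ and $f_2$ whose zero-sequences are precisely $\Lambda_1$ and
$\Lambda_2$. Define
\begin{equation*}
\delta_\lambda=\varrho\big(\lambda,\Lambda\setminus\{\lambda\}\big),\qquad
\omega_\lambda=\frac{\delta_\lambda}{1-|\lambda|},\qquad \lambda\in\Lambda,
\end{equation*}
and, for positive numbers $t=\{t_\lambda\}_{\lambda\in\Lambda}$,
\begin{equation*}
\av{t}_I=\frac{1}{|I|}\sum_{\lambda\in\Lambda\cap Q_I}(1-|\lambda|)\,t_\lambda .
\end{equation*}
In this notation, $\Lambda$ is uniformly separated if it is separated and $\sup_I\av{1}_I<\infty$.

\begin{theorem} \label{thm:main}
Let $\Lambda_1,\Lambda_2\subset\D$ be disjoint sequences. Then $(\Lambda_1,\Lambda_2)$ is a zero pair for $F^2$
if and only if each of $\Lambda_1$ and $\Lambda_2$ is separated and there exists $0<p<\infty$ such that
\begin{equation} \label{eq:main}
\sup_{I}\ \av{\omega^p}_I\,\Big(|I|^p+\av{\omega^{-p}}_I\Big)<\infty .
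\end{equation}
\end{theorem}

For example, let $\Lambda_1$ be uniformly separated, and let $\Lambda_2$ be obtained by moving each
$\lambda\in\Lambda_1$ the distance $c(1-|\lambda|)$, where $c>0$ is small. Then $\omega_\lambda\asymp 1$, and
\eqref{eq:main} holds. Hence Theorem~\ref{thm:main} contains the existence result for one solution \cite{G:2019}.

Let $\B$ be the Bloch space, which consists of the analytic functions $g$ with $|g'(z)|\lesssim(1-|z|)^{-1}$.
If $g\in\BMOA$, then $g\in\B$, and both $|g'(z)|^2(1-|z|)\,dm(z)$ and $|g''(z)|^2(1-|z|)^3\,dm(z)$ are Carleson
measures. Moreover, there exists $0<p\le1$ such that $u=\Real g$ satisfies
\begin{equation} \label{eq:jn}
\int_{Q_I}e^{\pm pu}\,d\nu\lesssim |I|\,e^{\pm pu(a)}\,\sup_J\frac{\nu(Q_J)}{|J|},\qquad a\in T_I,
\end{equation}
for all arcs $I$ and all Carleson measures $\nu$. Indeed, the John--Nirenberg theorem gives
$\nm{e^{\pm pg}\varphi_a'}_{H^1}\lesssim e^{\pm pu(a)}$, and \eqref{eq:jn} follows from Carleson's embedding theorem,
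since $|\varphi_a'|\asymp1/|I|$ on $Q_I$. We also use Carleson's interpolation theorem, and the fact that the Blaschke
product $B_j$ of a uniformly separated sequence $\Lambda_j$ satisfies
\begin{equation} \label{eq:blaschke}
|B_j(z)|\asymp\varrho(z,\Lambda_j),\qquad z\in\D.
\end{equation}
See \cite{Ga:2007} for this background. For individual solutions, the following is known.

\begin{oldtheorem}[{\cite[Corollary~3]{GN:2017}, \cite[Theorems~1 and~3]{G:2025}}] \label{thm:old}
Let $f$ be a non-trivial solution of \eqref{eq:de}. If $A\in F^2$, then the zeros of $f$ are uniformly separated and
$f=Be^g$, where $B$ is a Blaschke product and $g\in\BMOA$. If $A\in H^\infty_2$ and the zeros of $f$ are uniformly
separated, then the same factorization holds with $g\in\B$.
\end{oldtheorem}

The proof of Theorem~\ref{thm:main} requires four lemmas. The first two reduce the problem to finding a harmonic
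function which has roughly prescribed values on $\Lambda$ and stays above an obstacle. The other two construct this
function. From now on, solutions are normalized by $f_1'f_2-f_1f_2'=1$. Then the product $E=f_1f_2$ satisfies
\begin{equation} \label{eq:bl}
E'=1\ \text{ on }\Lambda_1,\qquad E'=-1\ \text{ on }\Lambda_2 .
\end{equation}

\begin{lemma} \label{lemma:local}
Let $A\in H^\infty_2$, and let $\Lambda_1,\Lambda_2$ be the zero-sequences of $f_1,f_2$. There exists a continuous
function $D:\D\to[0,\infty)$ such that
\begin{enumerate}
\item[\rm (i)] $|D(z)-D(a)|\lesssim1$ whenever $\varrho(z,a)\le1/2$;
\item[\rm (ii)] $|E(z)|\asymp(1-|z|)\,e^{D(z)}\varrho(z,\Lambda_1)\,\varrho(z,\Lambda_2)$ for $z\in\D$;
\item[\rm (iii)] $e^{-D(\lambda)}\asymp\delta_\lambda$ for $\lambda\in\Lambda$.
\end{enumerate}
The constants depend only on $\nm{A}_{H^\infty_2}$.
\end{lemma}

\begin{proof}
Let $f$ be a non-trivial solution with the zero-sequence $Z$. The function $f^a=(f\circ\varphi_a)(\varphi_a')^{-1/2}$
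solves the equation with the coefficient $(A\circ\varphi_a)(\varphi_a')^2$, which has the same norm as $A$. Define
\begin{equation*}
N_f(a)=\Big(|f^a(0)|^2+|(f^a)'(0)|^2\Big)^{1/2},\qquad D=\log\,(N_{f_1}N_{f_2}).
\end{equation*}
The Wronskian of $f_1^a$ and $f_2^a$ has modulus one, so $D\ge0$ by the Cauchy--Schwarz inequality.

Since $\varphi_a\circ\varphi_z$ differs from $\varphi_{\varphi_a(z)}$ by a rotation of the variable, we have
$N_f\circ\varphi_a=N_{f^a}$. For $|z|\le1/2$, Gronwall's lemma gives
\begin{equation*}
N_f(z)\asymp|f(z)|+|f'(z)|\asymp|f(0)|+|f'(0)|\asymp N_f(0).
\end{equation*}
These two facts imply (i).

For (ii), it suffices to prove $|f^a(0)|\asymp N_f(a)\,\varrho(a,Z)$, because
$|f^a(0)|=|f(a)|(1-|a|^2)^{-1/2}$. We may assume that $a=0$ and $N_f(0)=1$. Then $|f'|+|f''|\lesssim1$ in $|z|\le1/2$,
and hence $|f(0)|\lesssim\varrho(0,Z)$. If $|f(0)|$ is sufficiently small, then $|f'(0)|\ge1/2$, and Rouch\'e's theorem
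provides a zero in $|z|\le4|f(0)|$. Otherwise $|f(0)|\gtrsim1\ge\varrho(0,Z)$. This proves (ii).

Let $\lambda\in\Lambda_1$. Divide (ii) by $|z-\lambda|$, and let $z\to\lambda$. By \eqref{eq:bl},
$e^{-D(\lambda)}\asymp\varrho(\lambda,\Lambda_2)$. This is comparable to $\delta_\lambda$, since $\Lambda_1$ is separated
by a constant depending on $\nm{A}_{H^\infty_2}$ \cite[Theorem~3]{S:1955}. The case $\lambda\in\Lambda_2$ is the same.
\end{proof}

The construction in the next lemma uses the Bank--Laine representation \cite{BL:1982} of the coefficient in terms of $E$.

\begin{lemma} \label{lemma:reduction}
Let $\Lambda_1$ and $\Lambda_2$ be disjoint, and let each of them be uniformly separated. Then $(\Lambda_1,\Lambda_2)$
is a zero pair for $F^2$ if and only if there exists $g\in\BMOA$ such that $u=\Real g$ satisfies
\begin{equation} \label{eq:obstacle}
e^{u(z)}\gtrsim1-|z|,\quad z\in\D,\qquad\text{and}\qquad e^{-u(\lambda)}\asymp\omega_\lambda,\quad\lambda\in\Lambda.
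\end{equation}
The same is true with $H^\infty_2$ and $\B$ in place of $F^2$ and $\BMOA$.
\end{lemma}

\begin{proof}
Let $B=B_1B_2$. For a zero pair, Theorem~\ref{thm:old} gives $E=Be^g$ with $g$ in the required space. By
\eqref{eq:blaschke} and Lemma~\ref{lemma:local}(ii), we have $e^{u(z)}\asymp(1-|z|)e^{D(z)}$. Now \eqref{eq:obstacle}
follows from $D\ge0$ and Lemma~\ref{lemma:local}(iii).

Conversely, suppose that $g$ satisfies \eqref{eq:obstacle}. Fix $0<\eta<1/16$ such that every disc $U(a,8\eta)$ contains
at most one point of $\Lambda_1$ and at most one point of $\Lambda_2$.

\subsubsection*{Correction of $g$}
Define $c_\lambda=(Be^g)'(\lambda)$ on $\Lambda_1$ and $c_\lambda=-(Be^g)'(\lambda)$ on $\Lambda_2$. Since
$|B'(\lambda)|\asymp\omega_\lambda$ by \eqref{eq:blaschke}, we have $|c_\lambda|\asymp1$. Call $\lambda\in\Lambda_1$ and
$\mu\in\Lambda_2$ partners if $\varrho(\lambda,\mu)<\eta$. Each point has at most one partner. For partners, write
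\begin{equation*}
B(z)e^{g(z)}=(z-\lambda)(z-\mu)\,G(z).
\end{equation*}
By \eqref{eq:blaschke} and $g\in\B$, we have $|G|\asymp|G(\lambda)|$ in $U(\lambda,2\eta)$. Thus a branch of $\log G$ in
this disc satisfies $|\log G(\mu)-\log G(\lambda)|\lesssim\varrho(\lambda,\mu)$. Moreover,
$c_\lambda=(\lambda-\mu)G(\lambda)$ and $c_\mu=(\lambda-\mu)G(\mu)$. Consequently, the logarithms
$\gamma_\lambda=\log c_\lambda$ can be chosen to be bounded on $\Lambda$ and to satisfy
$|\gamma_\lambda-\gamma_\mu|\lesssim\varrho(\lambda,\mu)$ for partners.

Choose $h_1\in H^\infty$ with $h_1(\lambda)=\gamma_\lambda$ on $\Lambda_1$. The numbers
$(\gamma_\mu-h_1(\mu))/B_1(\mu)$, $\mu\in\Lambda_2$, are bounded. Indeed, if $\mu$ has a partner $\lambda$, then the
Schwarz lemma gives $|\gamma_\mu-h_1(\mu)|\lesssim\varrho(\lambda,\mu)\asymp|B_1(\mu)|$, and otherwise
$|B_1(\mu)|\gtrsim\eta$. Let $h_2\in H^\infty$ take these values on $\Lambda_2$, and replace $g$ by $g-h_1-B_1h_2$.
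This preserves the assumptions on $g$, and now $E=Be^g$ satisfies \eqref{eq:bl}.

\subsubsection*{The equation}
The residues of $1/E$ are $\pm1$. Hence $w=\exp\int dz/E$ is meromorphic in $\D$, with simple zeros on $\Lambda_1$,
simple poles on $\Lambda_2$, and no other zeros or poles. The functions $f_1=(Ew)^{1/2}$ and $f_2=E/f_1$ are analytic and
linearly independent, and their zero-sequences are $\Lambda_1$ and $\Lambda_2$. Their logarithmic derivatives are
$(E'\pm1)/(2E)$, so both solve \eqref{eq:de} for
\begin{equation} \label{eq:A}
4A=-2\left(\frac{E'}{E}\right)'-\left(\frac{E'}{E}\right)^2-\frac{1}{E^2}.
\end{equation}
This coefficient is analytic, since $f_1$ and $f_2$ have no common zeros.

\subsubsection*{Growth of the coefficient}
In $\Omega=\{z\in\D:\varrho(z,\Lambda)\ge\eta\}$ we have $|B|\gtrsim1$, and therefore
\begin{equation} \label{eq:Aest}
|A|\lesssim|B''|+|B'|^2+|g''|+|g'|^2+e^{-2u}\lesssim(1-|z|)^{-2}.
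\end{equation}
For each $a\in\D$, at least one of the circles $\partial U(a,k\eta)$, $k=1,3,5$, lies in $\Omega$. The maximum modulus
principle gives $A\in H^\infty_2$.

Suppose that $g\in\BMOA$. The restriction of $|A|^2(1-|z|)^3\,dm$ to $\D\setminus\Omega$ is a Carleson measure, since it
gives mass $O(1-|\lambda|)$ to each $U(\lambda,\eta)$. In $\Omega$, the terms of \eqref{eq:Aest} which contain derivatives
give rise to Carleson measures, as $B,g\in\BMOA$. For the remaining term, take $p$ from \eqref{eq:jn}. By
\eqref{eq:obstacle}, and by \eqref{eq:jn} applied to the arc length on circles $|z|=r$,
\begin{align*}
\int_{Q_I}e^{-4u}(1-|z|)^3\,dm
&\lesssim\int_{Q_I}e^{-pu}(1-|z|)^{p-1}\,dm\\
&\lesssim|I|\,e^{-pu(a)}\int_{1-|I|}^1(1-r)^{p-1}\,dr\lesssim|I|,\qquad a\in T_I.
\end{align*}
We conclude that $A\in F^2$.
\end{proof}

Without its first condition, \eqref{eq:obstacle} is a trace problem for $\BMOA$, which was solved by Sundberg
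\cite{Su:1984}. To include the obstacle, and to treat $\B$ at the same time, we work with dyadic martingales, as B{\o}e
and Nicolau did in \cite{BN:2004}. For $0\le\theta<1$, let $\mathcal D^\theta$ consist of the arc of length one with the
initial point $e^{2\pi i\theta}$, and of all arcs obtained from it by repeated halving. A martingale on
$\mathcal D^\theta$ is a family of real numbers $M_I$ such that $M_{I_\pm}=M_I\pm d_I$ for some numbers $d_I$.

\begin{lemma} \label{lemma:martingale}
Let $X_I\ge0$ and $Y_I>0$ satisfy $X_IY_I\le1$ for $I\in\mathcal D^\theta$. Suppose that both $V=X$ and $V=Y$ satisfy
\begin{equation} \label{eq:geom}
V_{I_\pm}\le2V_I,\qquad V_{I_+}V_{I_-}\le V_I^2,\qquad I\in\mathcal D^\theta .
\end{equation}
Then, there exists a martingale such that $|d_I|\le\log2$ and
\begin{equation} \label{eq:between}
\log Y_I\le M_I\le-\log X_I,\qquad I\in\mathcal D^\theta .
\end{equation}
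If both $X$ and $Y$ satisfy the stronger condition
\begin{equation} \label{eq:arith}
V_{I_+}+V_{I_-}\le2V_I,\qquad I\in\mathcal D^\theta,
\end{equation}
then, in addition,
\begin{equation} \label{eq:dbmo}
\sum_{J\in\mathcal D^\theta,\,J\subset I}d_J^2\,|J|\le28\,|I|,\qquad I\in\mathcal D^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $M_I=\log Y_I$ for the arc of length one. Suppose that $M=M_I$ has been defined and satisfies \eqref{eq:between}.
Then \eqref{eq:between} holds for both halves of $I$ if and only if $d_I$ belongs to
\begin{equation*}
\big[\log Y_{I_+}-M,\ -\log X_{I_+}-M\big]\,\cap\,\big[M+\log X_{I_-},\ M-\log Y_{I_-}\big].
\end{equation*}
These possibly unbounded intervals are non-empty, because $X_{I_\pm}Y_{I_\pm}\le1$. They intersect, because
$Y_{I_+}Y_{I_-}\le e^{2M}$ and $X_{I_+}X_{I_-}\le e^{-2M}$. Their left end-points are at most $\log2$, and their right
end-points are at least $-\log2$. Let $d_I$ be the point of least modulus in the intersection. Then $|d_I|\le\log2$, which
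proves the first assertion.

Assume \eqref{eq:arith}. The numbers $x_I=X_Ie^{M_I}$ and $y_I=Y_Ie^{-M_I}$ lie in $[0,1]$. We claim that
$\Phi_I=x_I^{1/3}+y_I^{1/3}$ satisfies
\begin{equation} \label{eq:bellman}
\frac{\Phi_{I_+}+\Phi_{I_-}}{2}\le\Phi_I-\frac{d_I^2}{14}.
\end{equation}
If $d_I=0$, this follows from concavity. Otherwise $d_I$ is an end-point of one of the intervals above. If $d_I>0$, then
$y_{I_+}=1$ or $x_{I_-}=1$, and if $d_I<0$, then $x_{I_+}=1$ or $y_{I_-}=1$. Write $t=|d_I|$, $x=x_I$ and $y=y_I$. After
numbering the halves suitably, and interchanging the letters $x$ and $y$ if necessary, \eqref{eq:arith} gives in all four
cases
\begin{equation*}
y_1=1,\qquad e^t+e^{-t}y_2\le2y,\qquad e^{-t}x_1+e^tx_2\le2x .
\end{equation*}
Since $y\le1$, we deduce $1+y_2-2y\le(e^t-1)(2y-1-e^t)\le-t^2$. By concavity,
\begin{equation*}
\frac{y_1^{1/3}+y_2^{1/3}}{2}\le\Big(y-\frac{t^2}{2}\Big)^{1/3}\le y^{1/3}-\frac{t^2}{6}.
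\end{equation*}
By H\"older's inequality and $t\le\log2$,
\begin{equation*}
\frac{x_1^{1/3}+x_2^{1/3}}{2}\le x^{1/3}\Big(\cosh\frac t2\Big)^{2/3}\le x^{1/3}e^{t^2/12}\le x^{1/3}+\frac{t^2}{11}.
\end{equation*}
As $1/6-1/11>1/14$, we obtain \eqref{eq:bellman}. Multiply \eqref{eq:bellman} by $|I|$, and sum over the dyadic subarcs of
a given arc. The sum telescopes, and \eqref{eq:dbmo} follows from $0\le\Phi\le2$.
\end{proof}

The last lemma is the averaging method of Garnett and Jones \cite{GJ:1982}; see also \cite{NS:2020}. We include a proof,
since pointwise control of the average is needed. For $z\in\D$, let $I^\theta(z)$ be the arc $I\in\mathcal D^\theta$ for which
$z\in T_I$.

\begin{lemma} \label{lemma:average}
Let $M^\theta$ be martingales on $\mathcal D^\theta$, measurable in $\theta$, with $|d^\theta_I|\le1$ and with uniformly
bounded initial values. Then, there exists $g\in\B$ such that
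\begin{equation*}
\sup_{z\in\D}\,\bigg|\Real g(z)-\int_0^1M^\theta_{I^\theta(z)}\,d\theta\bigg|<\infty .
\end{equation*}
If \eqref{eq:dbmo} holds for all $\theta$, then $g\in\BMOA$.
\end{lemma}

\begin{proof}
Let $M_n^\theta$ be the function on $\partial\D$ which equals $M^\theta_I$ on each $I\in\mathcal D^\theta$ of length $2^{-n}$.
Put $b_n=\int_0^1M^\theta_n\,d\theta$ and $e_n=b_{n+1}-b_n$. Then $|e_n|\le1$, the mean of $e_n$ is zero, and
\begin{equation} \label{eq:en}
|e_n(\xi)-e_n(\zeta)|\lesssim2^n|\xi-\zeta|,\qquad\bigg|\int_Je_n(\xi)\,|d\xi|\bigg|\lesssim2^{-n},
\end{equation}
for all $\xi,\zeta\in\partial\D$ and all arcs $J$. The first estimate holds because $\xi$ and $\zeta$ lie in different dyadic
arcs of length $2^{-n-1}$ only for a set of $\theta$ of measure $O(2^n|\xi-\zeta|)$. The second holds because
$M^\theta_{n+1}-M^\theta_n$ has mean zero on each dyadic arc of length $2^{-n}$.

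Let $P$ denote the Poisson integral, and let $z=(1-\ell)\xi$, where $2^{-k-1}<\ell\le2^{-k}$. Since
$|e_n(\xi)-e_n(\zeta)|\lesssim(2^n|\xi-\zeta|)^{1/2}$,
\begin{equation*}
\big|P[e_n](z)-e_n(\xi)\big|+\ell\,\big|\nabla P[e_n](z)\big|\lesssim(2^n\ell)^{1/2}.
\end{equation*}
Since $e_n$ is the derivative of a function of size $O(2^{-n})$ on $\partial\D$,
\begin{equation*}
\big|P[e_n](z)\big|+\ell\,\big|\nabla P[e_n](z)\big|\lesssim(2^n\ell)^{-1}.
\end{equation*}
Apply the former estimate for $n<k$ and the latter for $n\ge k$. It follows that $P[b_n]$ converges locally uniformly to a
harmonic function $u=\Real g$, with $|u(z)-b_k(\xi)|\lesssim1$ and $\ell\,|\nabla u(z)|\lesssim1$. This is the first assertion.

Assume \eqref{eq:dbmo}, and let $2^{-k-1}<|J|\le2^{-k}$. For $n\le k$, the oscillation of $b_n$ on $J$ is bounded by
\eqref{eq:en}. The arc $J$ meets at most two arcs of length $2^{-k}$ in each $\mathcal D^\theta$. Hence, by orthogonality and
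\eqref{eq:dbmo},
\begin{equation*}
\int_J|b_n-b_k|^2\,|d\xi|\le\int_0^1\!\!\int_J\big|M^\theta_n-M^\theta_k\big|^2\,|d\xi|\,d\theta\lesssim|J|,\qquad n>k.
\end{equation*}
Thus $\{b_n\}$ is bounded in $\mathrm{BMO}$. By Fatou's lemma $|\nabla u|^2(1-|z|)\,dm$ is a Carleson measure, that is,
$g\in\BMOA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\Lambda_1,\Lambda_2)$ be a zero pair for $F^2$. Both sequences are uniformly separated by Theorem~\ref{thm:old}.
Take $u$ from Lemma~\ref{lemma:reduction}, and apply \eqref{eq:jn} to the measure which has the mass $1-|\lambda|$ at each
$\lambda\in\Lambda$. For $a\in T_I$, \eqref{eq:obstacle} gives
\begin{equation*}
\av{\omega^p}_I\lesssim e^{-pu(a)},\qquad|I|^p+\av{\omega^{-p}}_I\lesssim e^{pu(a)},
\end{equation*}
which proves \eqref{eq:main}.

Conversely, let $\Lambda_1$ and $\Lambda_2$ be separated, and assume \eqref{eq:main}. Since
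$\av{1}_I^2\le\av{\omega^p}_I\av{\omega^{-p}}_I$, both sequences are uniformly separated. For a sufficiently small $c>0$,
the numbers
\begin{equation*}
X_I=c\,\av{\omega^p}_I,\qquad Y_I=|I|^p+\av{\omega^{-p}}_I
\end{equation*}
are finite, and satisfy $X_IY_I\le1$ and \eqref{eq:arith}. Let $M^\theta$ be the martingales of Lemma~\ref{lemma:martingale}.
By their construction, they are measurable in $\theta$, and their initial values do not depend on $\theta$. By
\eqref{eq:between},
\begin{equation*}
e^{M^\theta_I}\ge(1-|z|)^p,\quad z\in T_I,\qquad\text{and}\qquad
\tfrac12\,\omega_\lambda^{-p}\le e^{M^\theta_I}\le\tfrac2c\,\omega_\lambda^{-p},\quad\lambda\in\Lambda\cap T_I .
\end{equation*}
If $g\in\BMOA$ is given by Lemma~\ref{lemma:average}, then $g/p$ satisfies \eqref{eq:obstacle}.
Lemma~\ref{lemma:reduction} completes the proof.
\end{proof}


\section{Separation of zeros of the product} \label{sec:sep}

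We turn to the case in which the zeros of $f_1$ stay away from those of $f_2$. Let us say that a separated sequence $\Lambda$
is \emph{sparse} if there exists $0<s<1$ such that
\begin{equation} \label{eq:sparse}
\sum_{\lambda\in\Lambda\cap Q_I}(1-|\lambda|)^s\lesssim|I|^s
\end{equation}
for all arcs $I$. Equivalently, there exists $0<\alpha<1$ such that each disc $U(a,r)$ contains $O((1-r)^{-\alpha})$ points of
$\Lambda$. B{\o}e and Nicolau \cite{BN:2004} proved that a separated sequence is sparse if and only if it is interpolating for
$\B$. This means that every function on $\Lambda$, which is Lipschitz with respect to the hyperbolic metric, extends to a Bloch
function. Pascuas \cite{P:2007} derived the sufficiency from Sundberg's theorem, and the implication
$\mathrm{(iii)}\Rightarrow\mathrm{(ii)}$ below is in the same spirit.

\begin{theorem} \label{thm:sep}
For a separated sequence $\Lambda\subset\D$, the following are equivalent:
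\begin{enumerate}
\item[\rm (i)] $\Lambda$ is the zero-sequence of the product of two linearly independent solutions of \eqref{eq:de} for some
$A\in H^\infty_2$;
\item[\rm (ii)] every partition $(\Lambda_1,\Lambda_2)$ of $\Lambda$ is a zero pair for $F^2$;
\item[\rm (iii)] $\Lambda$ is sparse.
\end{enumerate}
\end{theorem}

For $A\in H^\infty_2$ the zeros of a solution need not satisfy the Blaschke condition \cite{G:2019}, so the necessity of (iii)
does not follow from Lemma~\ref{lemma:reduction}. Instead, we adapt the classical differential inequality for integral means
\cite[Chapter~8]{Po:1992} to a regularization of $\log|E|$.

\begin{lemma} \label{lemma:sparse}
If $(\Lambda_1,\Lambda_2)$ is a zero pair for $H^\infty_2$, then there exists $0<p<1$ such that, for all arcs $I$,
\begin{equation*}
\sum_{\lambda\in\Lambda\cap Q_I}\delta_\lambda^p\,(1-|\lambda|)^{1-p/4}\lesssim|I|^{1-p/4}.
\end{equation*}
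\end{lemma}

\begin{proof}
All constants in this proof depend only on $\nm{A}_{H^\infty_2}$. Let $d\tau=(1-|z|^2)^{-2}dm$, and fix a smooth function
$\chi\ge0$ which vanishes on $[1/4,1]$ and satisfies $\int_\D\chi(|z|^2)\,d\tau(z)=1$. Define
\begin{equation*}
v(a)=\int_\D\chi\big(\varrho(z,a)^2\big)\log|E(z)|\,d\tau(z),\qquad a\in\D .
\end{equation*}
This function is smooth. It is subharmonic, since averaging against a radial invariant kernel commutes with the invariant
Laplacian. By Lemma~\ref{lemma:local} and the separation of $\Lambda_1$ and of $\Lambda_2$,
\begin{equation*}
\int_{U(a,1/2)}\Big|\log|E(z)|-D(a)-\log(1-|a|)\Big|\,d\tau(z)\lesssim1 .
\end{equation*}
The kernel has integral one, and its gradient with respect to $a$ is $O(1/(1-|a|))$. Hence, for some constant $L\ge1$,
\begin{equation} \label{eq:v}
v(a)=D(a)+\log(1-|a|)+O(1),\qquad|\nabla v(a)|\le\frac{L}{1-|a|}.
\end{equation}

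Let $p=1/(2L^2)$. Since $\Delta v\ge0$,
\begin{equation*}
\Delta e^{-pv}\le p^2|\nabla v|^2e^{-pv}\le\frac{p}{2(1-|z|)^2}\,e^{-pv}.
\end{equation*}
Therefore $h(r)=\int_0^{2\pi}e^{-pv(re^{it})}\,dt$ and $\psi(r)=(1-r)^{-p/2}$ satisfy
\begin{equation*}
(rh')'\le\frac{p\,r}{2(1-r)^2}\,h,\qquad(r\psi')'\ge\frac{p\,r}{2(1-r)^2}\,\psi .
\end{equation*}
The function $r(h'\psi-h\psi')$ is thus non-increasing, and it vanishes at the origin. Consequently $h/\psi$ is
non-increasing. As $h(0)\lesssim e^{-pD(0)}\le1$, \eqref{eq:v} implies
\begin{equation*}
\int_0^{2\pi}e^{-pD(re^{it})}\,dt\lesssim(1-r)^p\,h(r)\lesssim(1-r)^{p/2}.
\end{equation*}
By Lemma~\ref{lemma:local}, and since the discs $U(\lambda,1/2)$ have bounded overlap,
\begin{equation*}
\sum_{\lambda\in\Lambda}\delta_\lambda^p\,(1-|\lambda|)^{1-p/4}\lesssim\int_\D\frac{e^{-pD(z)}}{(1-|z|)^{1+p/4}}\,dm(z)\lesssim1 .
\end{equation*}
Finally, apply this estimate to $f_1^a$ and $f_2^a$, where $a\in T_I$. The gaps $\delta_\lambda$ do not change, and
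$1-|\varphi_a(\lambda)|\asymp(1-|\lambda|)/|I|$ for $\lambda\in Q_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Here $\delta_\lambda\asymp1$, so (i) implies (iii) by Lemma~\ref{lemma:sparse}. If \eqref{eq:sparse} holds and $p=1-s$, then
$\av{\omega^p}_I\lesssim|I|^{-p}$ and $\av{\omega^{-p}}_I\lesssim|I|^p$. Hence (iii) implies (ii) by Theorem~\ref{thm:main}.
Since $F^2\subset H^\infty_2$, (ii) implies (i).
\end{proof}

A locally univalent analytic function $w$ is uniformly locally univalent if and only if $\log w'\in\B$. Such functions belong
to a Hardy space \cite{KS:2009}, and their zeros are uniformly separated if $\log w'\in\BMOA$ \cite{GNR:2018}. The choice
$\Lambda_2=\emptyset$ gives the exact condition.

\begin{corollary} \label{cor:ulu}
A sequence is the zero-sequence of a uniformly locally univalent analytic function $w$ in $\D$ if and only if it is separated
and sparse. In this case, $w$ can be chosen such that $\log w'\in\BMOA$.
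\end{corollary}

\begin{proof}
If $\log w'\in\B$, then $f_2=(w')^{-1/2}$ and $f_1=wf_2$ solve \eqref{eq:de} for $A=S_w/2\in H^\infty_2$. The zeros of
$f_1f_2$ are those of $f_1$. They are separated, and hence sparse by Theorem~\ref{thm:sep}. Conversely, if $\Lambda$ is sparse,
then $(\Lambda,\emptyset)$ is a zero pair for $F^2$. The function $w=f_1/f_2$ satisfies $w'=f_2^{-2}$, so $\log w'\in\BMOA$ by
Theorem~\ref{thm:old}.
\end{proof}

\begin{example} \label{ex:circles}
Let $\Lambda_1$ consist of $\lceil2^n/n^2\rceil$ equally spaced points on each circle $|z|=1-2^{-n}$, $n\in\N$. This sequence
is uniformly separated, but $\sum(1-|\lambda|)^s$ diverges for every $s<1$. Thus it is the zero-sequence of a solution for some
$A\in F^2$, but it is not the zero-sequence of $f_1f_2$ for any $A\in H^\infty_2$.

Let $\beta\ge0$, and form $\Lambda_2$ by moving each $\lambda\in\Lambda_1$ the distance $c(1-|\lambda|)^\beta$, where $c>0$ is
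small. Then $\omega_\lambda\asymp(1-|\lambda|)^{\beta-1}$. By Theorem~\ref{thm:main}, $(\Lambda_1,\Lambda_2)$ is a zero pair
for $F^2$ if and only if $\beta=1$. \hfill$\diamond$
\end{example}


\section{Coefficients in \texorpdfstring{$H^\infty_2$}{the growth space}} \label{sec:bloch}

Theorem~\ref{thm:main} has a counterpart for $H^\infty_2$, in which arithmetic means are replaced by geometric means. For
positive numbers $t=\{t_\lambda\}_{\lambda\in\Lambda}$, let $[t]_I\in[0,\infty]$ be the smallest numbers which satisfy
\begin{equation} \label{eq:rec}
[t]_I\ge\max\Big\{\max_{\lambda\in\Lambda\cap T_I}t_\lambda,\ \tfrac12[t]_{I_+},\ \tfrac12[t]_{I_-},\
\big([t]_{I_+}[t]_{I_-}\big)^{1/2}\Big\}
\end{equation}
for all arcs $I$. Here $\max\emptyset=0$ and $0\cdot\infty=0$. These numbers are computed by iterating the right-hand side of
\eqref{eq:rec}, starting from zero, and passing to the increasing limit. Note that $[t]_I\le2\av{t}_I$, and that $[t]_I>0$ if
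and only if $Q_I$ meets $\Lambda$.

\begin{theorem} \label{thm:bloch}
Let $\Lambda_1,\Lambda_2\subset\D$ be disjoint sequences, and suppose that $\Lambda_1$ is uniformly separated. Then
$(\Lambda_1,\Lambda_2)$ is a zero pair for $H^\infty_2$ if and only if $\Lambda_2$ is uniformly separated and there exists
$0<p<\infty$ such that
\begin{equation} \label{eq:bloch}
\sup_I\ [\omega^p]_I\,\Big(|I|^p+[\omega^{-p}]_I\Big)<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $(\Lambda_1,\Lambda_2)$ be a zero pair, and let $0<c<1/2$ be smaller than the separation constant of $\Lambda_2$. The
points of $\Lambda_2$ with $\delta_\lambda\ge c$ form a sparse sequence by Lemma~\ref{lemma:sparse}. The remaining points are
separated and lie within the distance $c$ from $\Lambda_1$. Hence $\Lambda_2$ is uniformly separated.

Take $u$ from Lemma~\ref{lemma:reduction}. Since $u$ is the real part of a Bloch function, the mean of $u(r\xi)$ over
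$\xi\in I$ has a limit $u_I$ as $r\to1^-$, and $|u_I-u(z)|\lesssim1$ for $z\in T_I$; see \cite{M:1990}. Clearly
$2u_I=u_{I_+}+u_{I_-}$. Choose $p>0$ such that $p\,|u_{I_\pm}-u_I|\le\log2$ for all $I$. By \eqref{eq:obstacle}, large constant
multiples of $e^{-pu_I}$ and $e^{pu_I}$ satisfy \eqref{eq:rec} for $t=\omega^p$ and $t=\omega^{-p}$, respectively. Therefore
\begin{equation*}
[\omega^p]_I\lesssim e^{-pu_I},\qquad|I|^p+[\omega^{-p}]_I\lesssim e^{pu_I},
\end{equation*}
and \eqref{eq:bloch} follows.

Conversely, let $\Lambda_2$ be uniformly separated, and assume \eqref{eq:bloch}. We may suppose that
$\Lambda\ne\emptyset$, since otherwise $g\equiv0$ satisfies \eqref{eq:obstacle}. Put $\varepsilon=\min\{p,1\}$ and
\begin{equation*}
X_I=c\,[\omega^p]_I^\varepsilon,\qquad Y_I=|I|^{p\varepsilon}+[\omega^{-p}]_I^\varepsilon .
\end{equation*}
These numbers are finite, and $X_IY_I\le1$ if $c>0$ is small. It is clear that $X$ satisfies \eqref{eq:geom}, and that
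$Y_{I_\pm}\le2Y_I$. To verify the remaining inequality, write $Y_I=a+y$ and $Y_{I_\pm}=qa+y_\pm$, where
$a=|I|^{p\varepsilon}$ and $q=2^{-p\varepsilon}$. Since $y_\pm\le2^\varepsilon y$ and $y_+y_-\le y^2$, we have
$y_++y_-\le2y\cosh(\varepsilon\log2)$. Moreover, $q\cosh(\varepsilon\log2)\le1$, because $\cosh x\le e^{x^2/2}$ and
$\varepsilon\le p$. Hence
\begin{equation*}
Y_{I_+}Y_{I_-}=q^2a^2+qa(y_++y_-)+y_+y_-\le a^2+2ay+y^2=Y_I^2 .
\end{equation*}

Let $M^\theta$ be the martingales of Lemma~\ref{lemma:martingale}, which are again measurable in $\theta$. Any fixed point of
$\Lambda$ yields a uniform positive lower bound for $X_I$ when $|I|=1$. Thus the initial values, which lie in $[0,-\log X_I]$,
are uniformly bounded. By \eqref{eq:between}, we have $e^{M^\theta_I}\ge|I|^{p\varepsilon}$, and
$e^{M^\theta_I}\asymp\omega_\lambda^{-p\varepsilon}$ for $\lambda\in\Lambda\cap T_I$. If $g\in\B$ is given by
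Lemma~\ref{lemma:average}, then $g/(p\varepsilon)$ satisfies \eqref{eq:obstacle}, and Lemma~\ref{lemma:reduction} applies.
\end{proof}

The next example shows that \eqref{eq:bloch} is strictly weaker than \eqref{eq:main}. It reflects the fact that $\B$ and
$\BMOA$ may have different traces on a uniformly separated sequence; see \cite{DLP:2023}. It also shows that the term $|I|^p$
cannot be omitted from either condition.

\begin{example}
Let $\Lambda_1$ be the uniformly separated sequence of the points
\begin{equation*}
\lambda_{k,n}=(1-4^{-k})\exp\big(2\pi i\,(2^{-k}+n4^{-k})\big),\qquad k\ge2,\quad0\le n<2^k .
\end{equation*}
The real part $u$ of the Bloch function $\frac12\sum_{j\ge0}z^{2^j}$ satisfies $e^{u(z)}\gtrsim1-|z|$. Form $\Lambda_2$ by
moving each $\lambda\in\Lambda_1$ the distance $c(1-|\lambda|)e^{-u(\lambda)}$, where $c>0$ is small. Then
$\omega\asymp e^{-u}$ on $\Lambda$, and $(\Lambda_1,\Lambda_2)$ is a zero pair for $H^\infty_2$ by Lemma~\ref{lemma:reduction}.
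On the other hand,
\begin{equation*}
u(\lambda_{k,n})=C_k+s_{k,n}+O(1),\qquad s_{k,n}=\frac12\sum_{j=0}^{k-2}\cos\big(2\pi\,2^{j-k}n\big),
\end{equation*}
where $C_k$ does not depend on $n$. By orthogonality, the variance of $n\mapsto s_{k,n}$ is $(k-1)/8$. For the arcs
$I_k=\{e^{2\pi it}:2^{-k}\le t<2^{1-k}\}$ we obtain
\begin{equation*}
\av{\omega^p}_{I_k}\av{\omega^{-p}}_{I_k}\gtrsim4^{-k}\sum_{n,n'}\cosh\big(p\,(s_{k,n}-s_{k,n'})\big)\ge\frac{p^2(k-1)}{8}.
\end{equation*}
Hence $(\Lambda_1,\Lambda_2)$ is not a zero pair for $F^2$.

For the pair $(\Lambda_1,\emptyset)$ we have $\omega_\lambda\asymp|1-\lambda|^{-2}$. By \eqref{eq:jn},
$\av{\omega^p}_I\av{\omega^{-p}}_I$ is bounded for small $p$. However, $\Lambda_1$ is not sparse, so this is not a zero pair
for $H^\infty_2$. \hfill$\diamond$
\end{example}

In each of our characterizations, finitely many points can be added, removed or moved freely. No criterion with this property
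can describe all zero pairs for $H^\infty_2$.

\begin{theorem} \label{thm:rigid}
Let $(\Lambda_1,\Lambda_2)$ be a zero pair for $H^\infty_2$ such that $\sup_{z\in\D}\varrho(z,\Lambda)<1$. If a zero pair
$(\widetilde\Lambda_1,\widetilde\Lambda_2)$ for $H^\infty_2$ differs from it by at most finitely many points, then the two pairs
coincide, and so do the corresponding coefficients.
\end{theorem}

The hypothesis can be satisfied, since by \cite{G:2019} the zero-sequence $\Lambda_1$ may be the Cayley image of a lattice
$\{a^j(bk+i)\}_{j,k\in\mathbb{Z}}$.

\begin{proof}
Let $E,D$ and $\widetilde E,\widetilde D$ be the functions of Lemma~\ref{lemma:local} for the two pairs. The difference
$D-\widetilde D$ is bounded on $\Lambda$ by (iii), and hence in $\D$ by (i) and the hypothesis. By (ii), $E/\widetilde E$ has
finitely many poles and is bounded near $\partial\D$. By \eqref{eq:bl}, it equals one at all but finitely many points of
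$\Lambda$. Since $\Lambda$ is not a Blaschke sequence, $E=\widetilde E$. The assertions follow from \eqref{eq:bl} and
\eqref{eq:A}.
\end{proof}


\section{Normality of the quotient}

A meromorphic function $w$ is normal if $(1-|z|^2)\,w^\#(z)$ is bounded in $\D$, where $w^\#=|w'|/(1+|w|^2)$. Lappan
\cite{L:1973} showed that $S_w\in H^\infty_2$ does not imply normality. By Theorem~\ref{thm:sep}, the zeros of a single solution
may force the quotient to be non-normal.

\begin{corollary} \label{cor:normal}
Let $A\in H^\infty_2$, and suppose that the zero-sequence of some non-trivial solution $f_1$ of \eqref{eq:de} is not sparse.
Then every solution has infinitely many zeros, and no quotient of two linearly independent solutions is normal.
\end{corollary}

\begin{proof}
Let $f_2$ be any solution linearly independent of $f_1$. By Theorem~\ref{thm:sep}, the zeros of $f_1f_2$ are not separated.
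Hence $f_2$ has infinitely many zeros, and $f_1/f_2$ has zeros and poles arbitrarily close to each other. Thus $f_1/f_2$ is not
normal, and neither is any of its M\"obius transforms.
\end{proof}

Corollary~\ref{cor:normal} applies, for instance, to every equation with $A\in H^\infty_2$ which has a solution with the
zero-sequence $\Lambda_1$ of Example~\ref{ex:circles}.

If $A\in H^\infty_2$, then $(1-|z|^2)^\alpha w^\#(z)$ is bounded for all $\alpha>1+(1+\nm{A}_{H^\infty_2})^{1/2}$, and
$\delta_\lambda\gtrsim(1-|\lambda|)^{\alpha-1}$; see \cite[Theorem~7]{G:2017} and the discussion following it. It was suspected
there that the estimate is not sharp. We conclude by showing that neither exponent can be improved in any ball
$\nm{A}_{H^\infty_2}\le K_0$ with $K_0>1$.

\begin{example}
Let $1<K<K_0$, $\kappa=(1+K)^{1/2}$ and $t_n=n!\,T$. Define
\begin{equation*}
q(\zeta)=-K+2K\sum_{n=1}^\infty e^{-\sigma(\zeta-t_n)^2}.
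\end{equation*}
Choose first $\sigma>0$ small and then $T$ large. Then $|q|\le K_0$ in the strip $|\Imag\zeta|<\pi/4$. Moreover, by Sturm's
comparison theorem, every real solution of $y''+(q-1)y=0$ vanishes within a bounded distance from each $t_n$.

On $[2t_{n-1},t_n-t_{n-1}]$ we have $q+K=O(\exp(-\sigma t_{n-1}^2))$. Since $t_n=o(t_{n-1}^2)$, the transfer matrix over this
interval differs by $o(1)$ from that of $y''=\kappa^2y$. The rest of $[0,t_n]$ has length $o(t_n)$, so the transfer matrix over
$[0,t_n]$ has norm $e^{(\kappa+o(1))t_n}$. Of any two linearly independent solutions, at least one has data of this size at
$t_n$. Among three pairwise independent real solutions we thus find $y_1$ and $y_2$ such that, along a subsequence,
\begin{equation*}
|y_j(t_n)|+|y_j'(t_n)|=e^{(\kappa+o(1))t_n},\qquad j=1,2 .
\end{equation*}

Put $\zeta=\frac12\log\frac{1+z}{1-z}$. The functions $f_j(z)=(1-z^2)^{1/2}y_j(\zeta)$ solve \eqref{eq:de} for
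$A(z)=q(\zeta)/(1-z^2)^2$, and $\nm{A}_{H^\infty_2}\le K_0$. Normalize their Wronskian as before. On the real axis,
$N_{f_j}^2=y_j^2+(y_j')^2$ in the notation of Lemma~\ref{lemma:local}. Let $\lambda_n$ be a zero of $f_1$ which corresponds to a
zero of $y_1$ near $t_n$. Then $1-\lambda_n\asymp e^{-2t_n}$, and along the subsequence
\begin{align*}
(1-\lambda_n^2)\,w^\#(\lambda_n)&=N_{f_1}(\lambda_n)^2=(1-\lambda_n)^{-\kappa+o(1)},\\
\delta_{\lambda_n}&\asymp e^{-D(\lambda_n)}=(1-\lambda_n)^{\kappa+o(1)}.
\end{align*}
Both estimates therefore fail for $\alpha<1+\kappa$, and $\kappa$ can be taken arbitrarily close to $(1+K_0)^{1/2}$.
\hfill$\diamond$
\end{example}


\end{document}
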